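\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\bsq}{{\vrule height .9ex width .8ex depth -.1ex }}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\supp}{\mathop{\rm supp}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large {\bf On the Existence of Near-Steinhaus Sets in Three Dimensions}} \\
\vspace{2\baselineskip}
{\bf ABSTRACT}
\end{center}

Is there a set that meets every isometric copy of $\ZZ^3$ in exactly one point?
We obtain a positive answer up to a bounded error.
There is an infinite sequence of disjoint subsets of $\RR^3$ such that each copy of $\ZZ^3$ meets all but at most five of them in exactly one point.
For every $k$, a suitable union of these sets contains between $k$ and $k+5$ points of each copy.
Whether the error can be removed altogether is left open.

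\section{Introduction}

A {\em copy} of $\ZZ^n$ is the image of $\ZZ^n$ under an isometry of $\RR^n$, and a {\em Steinhaus set} is a subset of $\RR^n$ that meets every copy in exactly one point.
The translates of a Steinhaus set by vectors of $\ZZ^n$ are disjoint Steinhaus sets.
So one such set yields infinitely many disjoint ones, and the union of $k$ of them meets every copy in exactly $k$ points.

Steinhaus asked in the 1950's whether such a set exists in the plane (see \cite{Sie}), and Jackson and Mauldin \cite{JM1} proved that it does.
None exists for $n \ge 4$.
Indeed, the squared distance from a point of $\ZZ^n$ to a point of $(\frac12,\frac12,\frac12,\frac12,0,\ldots,0)+\ZZ^n$ is an integer, hence a sum of four squares, so the two points lie in a common copy.
This leaves $n=3$, which is open \cite{JM2}, \cite{GM}.

We shall construct disjoint sets $S_1,S_2,\ldots \subseteq \RR^3$ such that
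\begin{equation}\label{Eq1}
|J|-2 ~\le~ \sum_{j\in J} |S_j\cap \Lambda| ~\le~ |J|+3
\end{equation}
for every copy $\Lambda$ of $\ZZ^3$ and every finite set $J$ of indices.
Thus each copy meets all but five or fewer of the $S_j$ in exactly one point.
Moreover the union of $k+2$ of the sets contains between $k$ and $k+5$ points of every copy.
This falls short of producing a Steinhaus set, since the exceptional indices depend on $\Lambda$.

The significance of (\ref{Eq1}) is that the error does not grow with $k$.
A bounded error for a single $k$ is easily had: a closed ball of radius $\sqrt3/2$ contains between one and eight points of any copy.
But for a ball of large volume $k$ the typical error has order $k^{1/3}$ (cf.\ \cite{KR}), and Beck \cite{Beck} showed that in the plane the error for convex regions must tend to infinity with the area.

Section 2 solves the $p$-adic version of the problem exactly, using the fact that $\ZZ^6$ is alone in its genus.
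Section 3 shows how to choose points in all the copies of $\QQ^3$ at once with very little interference.
In Section 4 these points are made to imitate the $p$-adic solutions, which gives (\ref{Eq1}).

Previous work on $\ZZ^3$ has pointed in the negative direction.
Kolountzakis and Wolff \cite{KW} proved that a Steinhaus set in dimension at least 3 cannot be measurable, and Goldstein and Mauldin \cite{GM} gave heuristic evidence that there is none at all.
We know of no earlier construction in $\RR^3$ whose error is bounded independently of $k$.
If the lattice is replaced by $\QQ^n$ the problem becomes easier, and positive answers were given by Komj\'ath \cite{Kom} in the plane and by Schmerl \cite{Sch} in higher dimensions.

Two ideas are borrowed.
The division into an arithmetic part, for rational rotations, and a geometric part that fits the rational spaces together, comes from \cite{JM1}; our geometric part is in the tradition of \cite{Kom} and \cite{Sch}.
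The device of selecting one pair of minimal vectors from each lattice of a one-class genus, by a congruence modulo 2, was used by Conway, Kleidman and Wilson \cite{CKW} to construct ovoids from $E_8$.

\section{The existence of $p$-adic Steinhaus sets}

We give $\QQ_p^n$ the inner product $x\cdot y=\sum x_iy_i$.
A {\em $p$-cell} is a set $c+g\ZZ_p^3$ with $c\in\QQ_p^3$ and $g\in O_3(\QQ_p)$.
Besides Witt's theorem we need three standard facts about lattices.
\begin{itemize}
\item[(A)] A positive definite integral lattice of determinant 1 and dimension $n\le 7$ is isometric to $\ZZ^n$ (\cite{OM}, Section 106).
\item[(B)] For odd $p$, two self-dual $\ZZ_p$-lattices of the same dimension and determinant are isometric (\cite{OM}, Section 92).
\item[(C)] If $X$ is a $\ZZ_p$-lattice spanning $\QQ_p^n$, then $X\cap\ZZ[1/p]^n$ is a $\ZZ$-lattice whose completion is $X$ at $p$ and $\ZZ_q^n$ at every other prime $q$ (\cite{OM}, Section 81).
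\end{itemize}

\begin{theorem}\label{th1}
For every prime $p$ there is a countable set $T_p\subseteq\QQ_p^3$ that meets each $p$-cell in exactly one point.
\end{theorem}

\paragraph{Proof.}
If a sum of three squares of 2-adic integers is divisible by 4 then all three are even.
So every unit vector of $\QQ_2^3$ is integral, and the 2-cells are just the cosets of $\ZZ_2^3$.
For $T_2$ we take any set of coset representatives.

Now let $p$ be odd.
Write $e_1,\ldots,e_6$ for the standard basis of $\ZZ^6$, put $\bar e_i=(1,1,1,1,1,1)-e_i$, and define
$$
\Omega=\{v\in\ZZ[1/p]^6 ~:~ v\cdot v=1,~~ v\equiv e_1 \mbox{ or } \bar e_1 \pmod 2\}~.
$$
The first coordinate $v_1$ of a vector $v\in\Omega$ is never zero.
For if $v\equiv e_1$ it is odd, while if $v\equiv\bar e_1$ the other five squares add up to 5 modulo 8.

We claim that each self-dual lattice $X$ in $\QQ_p^6$ contains exactly one pair $\pm v$ from $\Omega$.
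By (C) and (A), $X\cap\ZZ[1/p]^6$ is isometric to $\ZZ^6$.
Its unit vectors are therefore $\pm f_1,\ldots,\pm f_6$, where the $f_i$ are an orthonormal basis.
The $f_i$ are also a basis for $\ZZ_2^6$, so they are distinct modulo 2.
The number of odd coordinates in a unit vector is congruent to 1 modulo 4, so each $f_i$ is congruent to some $e_j$ or some $\bar e_j$.
Since $e_i\cdot\bar e_j$ is odd unless $i=j$, an orthogonal set that involves both kinds of class can involve only two classes.
The six classes are thus either $e_1,\ldots,e_6$ or $\bar e_1,\ldots,\bar e_6$, and the claim follows.

By (B) there are linear coordinates $(a,b,x,t)$ on $\QQ_p^6$, with $a,b,t\in\QQ_p$ and $x\in\QQ_p^3$, in which
$$
v\cdot v=2ab-x\cdot x+t^2~.
$$
By Witt's theorem we may suppose that the unit vector $e_1$ has coordinates $(0,1/p,0,1)$.
Then
\begin{equation}\label{Eq2}
v_1=v\cdot e_1=\frac ap+t~.
\end{equation}
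We take $T_p$ to consist of the points $x/a$, where $(a,b,x,t)$ runs through those vectors of $\Omega$ for which $a$ is a $p$-adic unit and $t\in\ZZ_p$.
This is a countable set.

Let $c+L$ be a $p$-cell, so that $L$ is a self-dual lattice.
The Eichler transformation
$$
E_c(a,b,x,t)=\left(a,~b+c\cdot x+\tfrac12\, a\,(c\cdot c),~x+ac,~t\right)
$$
is an isometry with inverse $E_{-c}$, and it fixes $e_1$.
Hence
$$
X=E_c(\ZZ_p\times\ZZ_p\times L\times\ZZ_p)
$$
is a self-dual lattice that does not contain $\pm e_1$.
Let $v=(a,b,x,t)$ be one of the two vectors of $\Omega\cap X$.
Then $a,t\in\ZZ_p$ and $x-ac\in L$.
As $v$ is a real unit vector other than $\pm e_1$, we have $0<|v_1|<1$ in the ordinary absolute value.
So $v_1$ is an element of $\ZZ[1/p]$ that is not an integer, and therefore $v_1\notin\ZZ_p$.
By (\ref{Eq2}), $a$ is a unit.
It follows that $x/a$ belongs to $T_p$ and to $c+L$.

Conversely, suppose that a point $x'/a'$ of $T_p$, arising from $v'=(a',b',x',t')$, lies in $c+L$.
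Then $E_{-c}v'=(a',b'',y,t')$ with $y=x'-a'c\in L$.
The equation $2a'b''=1+y\cdot y-t'^2$ shows that $b''\in\ZZ_p$.
So $v'\in X$, whence $v'=\pm v$ and $x'/a'=x/a$.~~~$\bsq$

\vspace{\baselineskip}
We next treat all the primes together.
Let $A$ be the group of sequences $(x_p)$ with $x_p\in\QQ_p^3$ for all $p$ and $x_p\in\ZZ_p^3$ for almost all $p$.
The subgroups $N\prod_p\ZZ_p^3$, for $N=1,2,\ldots$, are taken as a base of neighborhoods of 0.
We embed $\QQ^3$ diagonally in $A$.
By the Chinese remainder theorem every nonempty open subset of $A$ contains a set $r+N\ZZ^3$ with $r\in\QQ^3$.
In particular its rational points cannot be covered by finitely many planes.

A {\em cell} is a product $\prod_p C_p$ in which each $C_p$ is a $p$-cell and $C_p=\ZZ_p^3$ for almost all $p$.
Cells are cosets of open subgroups, so they are both open and closed.
A copy of $\ZZ^3$ inside $\QQ^3$ has the form $c+g\ZZ^3$ with $c\in\QQ^3$ and $g\in O_3(\QQ)$, and it is the set of rational points of the cell $\prod_p(c+g\ZZ_p^3)$.

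Call a triple of points of $A$ {\em rigid} if only finitely many cells contain all three.

\begin{theorem}\label{th2}
Any three noncollinear points of $\QQ^3$ form a rigid triple.
There is also a sequence $t_1,t_2,\ldots$ in $A$, and a coloring of the indices $n$ by positive integers $\chi(n)$, such that
\begin{itemize}
\item[(i)] for each cell $C$ and each color $j$ there is exactly one $n$ with $\chi(n)=j$ and $t_n\in C$, and
\item[(ii)] any three terms with distinct indices form a rigid triple.
\end{itemize}
\end{theorem}

\paragraph{Proof.}
For $x,y,z\in\QQ_p^3$ put
$$
u=y-x,\qquad u'=z-x,\qquad w=u\times u',\qquad \Delta(x,y,z)=w\cdot w=\det(u,u',w)~.
$$
Suppose that $\Delta\ne0$, and let $M$ be the $\ZZ_p$-lattice spanned by $u,u',w$.
A $p$-cell through $x,y,z$ has the form $x+L$ with $u,u'\in L=g\ZZ_p^3$.
Orthogonal maps preserve vector products up to sign, so $w\in L$ too.
Since $\det g=\pm1$, Cramer's rule gives $M\subseteq L\subseteq\Delta^{-1}M$.
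There are thus only finitely many such $p$-cells, and at most one if $\Delta$ is a unit.

It follows that a triple in $A$ is rigid whenever $\Delta$ is nonzero at every prime and a unit at almost every prime.
This holds for three noncollinear rational points, for which $\Delta$ is a positive rational number.

Translate each $T_p$ so that it contains 0; then $T_p\cap\ZZ_p^3=\{0\}$.
Let $T$ be the set of $(x_p)\in\prod_p T_p$ with $x_p=0$ for almost all $p$.
This is a countably infinite subset of $A$ that meets each cell exactly once, and the same is true of each of its translates.

For each $p$ we choose vectors
$$
\tau_{j,p}\in (j,j^2,0)+p\ZZ_p^3\qquad (j=1,2,\ldots)
$$
such that
\begin{equation}\label{Eq3}
\Delta(x+\tau_{i,p},~y+\tau_{j,p},~z+\tau_{l,p})\ne0
\end{equation}
for all $i<j<l$ and all $x,y,z\in T_p$.
Baire's theorem allows this.
The possible sequences $(\tau_{j,p})_{j \ge 1}$ form a compact Hausdorff space, and each of the countably many conditions (\ref{Eq3}) fails only on the zero set of a nonzero polynomial, which is closed and nowhere dense.

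Put $\tau_j=(\tau_{j,p})_p\in A$ and list the pairs $(x,j)$ with $x\in T$, $j\ge1$.
If $(x,j)$ is the $n$-th pair, set $t_n=x+\tau_j$ and $\chi(n)=j$.
Then (i) holds.
Three terms of which two have the same color lie in no cell at all.
For three terms of colors $i<j<l$, $\Delta$ is nonzero at every prime by (\ref{Eq3}).
At almost every prime their components are $\tau_{i,p},\tau_{j,p},\tau_{l,p}$, and then
$$
\Delta\equiv (j-i)^2(l-i)^2(l-j)^2 \pmod p~,
$$
which is a unit once $p>l$.
This proves (ii).~~~$\bsq$

\section{The choice of points in rational spaces}

A {\em rational space} is the image of $\QQ^3$ under an isometry of $\RR^3$.
It is closed under rational affine combinations, and the inner product of two of its difference vectors is rational.
We say that two points of $\RR^3$ are {\em linked} if their squared distance is rational.
Two further properties will be used repeatedly.
\begin{itemize}
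\item[(D)] A rational space $V$ is determined by any three noncollinear points $x,y,z\in V$, since
$$
V=x+\QQ\,(y-x)+\QQ\,(z-x)+\QQ\,\bigl((y-x)\times(z-x)\bigr)~.
$$
\item[(E)] If $y\notin V$, the points of $V$ that are linked to $y$ lie in a plane.
\end{itemize}
To see (E), take $V=\QQ^3$.
If $x,x'\in V$ are linked to $y$ then $(x-x')\cdot y\in\QQ$, and three independent differences of this kind would force $y\in\QQ^3$.

Fix a transcendence basis $B$ for $\RR$ over $\QQ$.
For finite $F\subseteq B$ let $K_F$ be the countable field of real numbers that are algebraic over $\QQ(F)$.
Since $K_F\cap K_G=K_{F\cap G}$, each $x\in\RR^3$ lies in $K_F^3$ for a smallest $F$, which we call its {\em support}, $\supp x$.
By (D), each rational space $V$ also lies in $K_F^3$ for a smallest $F$, its support.
Again by (D), only countably many rational spaces have support $F$, and if $V$ is one of them then $V\cap K_G^3$ lies in a line for every proper subset $G$ of $F$.

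The next result uses the dimension in an essential way.

\begin{theorem}\label{th3}
If two points of $\RR^3$ are linked, then the support of one contains the support of the other.
\end{theorem}

\paragraph{Proof.}
For $\alpha\in B$ let $\partial_\alpha$ be the unique derivation of $\RR$ that sends $\alpha$ to 1 and the rest of $B$ to 0.
These derivations commute, since their commutators are derivations vanishing on $B$.
The kernel of $\partial_\alpha$ contains every real number algebraic over $\QQ(B\setminus\{\alpha\})$.
It contains no other number $r$, because $(B\setminus\{\alpha\})\cup\{r\}$ would then be a transcendence basis killed by $\partial_\alpha$.
Thus $\partial_\alpha x\ne0$ if and only if $\alpha\in\supp x$.

Suppose that $x$ and $y$ are linked, and that $\alpha\in\supp x\setminus\supp y$ and $\beta\in\supp y\setminus\supp x$.
Applying $\partial_\alpha$ once and twice to the rational number $(x-y)\cdot(x-y)$ gives
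$$
(x-y)\cdot\partial_\alpha x=0~,\qquad (x-y)\cdot\partial_\alpha^2x=-\partial_\alpha x\cdot\partial_\alpha x\ne0~.
$$
So $\partial_\alpha x$ and $\partial_\alpha^2x$ are linearly independent.
In the same way so are $\partial_\beta y$ and $\partial_\beta^2y$.
But applying $\partial_\alpha^i\partial_\beta^j$ to the same rational number gives
$$
\partial_\alpha^ix\cdot\partial_\beta^jy=0\qquad (i,j\in\{1,2\})~.
$$
We have found two mutually orthogonal two-dimensional subspaces of $\RR^3$, which is impossible.~~~$\bsq$

\vspace{\baselineskip}
We can now choose an infinite sequence of points in every rational space, in such a way that no space receives more than three points intended for the others.

\begin{theorem}\label{th4}
Suppose that for each rational space $V$, each $n\ge1$ and each finite $Y\subseteq V$ we are given a set $U(V,n,Y)\subseteq V$ that cannot be covered by finitely many planes.
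Then there are distinct points $s(V,n)\in V$, and a partial order $\prec$ on the set $S$ of all these points, such that for every $V$
\begin{itemize}
\item[(i)] $S\cap V$ is totally ordered, and each of its points has finitely many predecessors in $S\cap V$,
\item[(ii)] no three points of $S\cap V$ are collinear,
\item[(iii)] $s(V,n)\in U(V,n,Y)$, where $Y$ is the set of predecessors of $s(V,n)$ in $S\cap V$, and
\item[(iv)] every point of $S\cap V$ after the first three is $s(V,n)$ for some $n$.
\end{itemize}
\end{theorem}

\paragraph{Proof.}
We first attach finitely many auxiliary points to each $y\in\RR^3$.
Let $G$ be a proper subset of $\supp y$.
The points of $K_G^3$ that are linked to $y$ are collinear.
For if $u_0,u_1,u_2$ were three noncollinear ones, the numbers $(u_i-u_0)\cdot y$ would lie in $K_G$.
Then $y$ would lie on a line defined over $K_G$, and also on a sphere about $u_0$ defined over $K_G$, and so in $K_G^3$.
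If at least two points of $K_G^3$ are linked to $y$, we call the foot of the perpendicular from $y$ to their line a {\em foot} of $y$.
There is at most one foot for each $G$.

The construction has one stage for each finite $F\subseteq B$, and proceeds by induction on $|F|$.
At stage $F$ we arrange in a sequence the pairs $(V,n)$ for which $V$ has support $F$, and treat them in turn.
On reaching $(V,n)$, let
\begin{itemize}
\item $P$ be the finite set consisting of the points already chosen at stage $F$, together with their feet;
\item $Y$ be the set of points of $V$ chosen at stages $G\subsetneq F$, or already chosen at stage $F$.
\end{itemize}
We show below that $Y$ is finite.
Granting this, we choose $s(V,n)\in U(V,n,Y)$ so that
\begin{itemize}
\item[(a)] its support is exactly $F$,
\item[(b)] it is not in $P\cup Y$, and is not on a line joining two points of $P\cup Y$, and
\item[(c)] it is not linked to any point of $P\setminus V$.
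\end{itemize}
Conditions (a) and (b) exclude a subset of finitely many lines, and by (E) condition (c) excludes a subset of finitely many planes.
So the choice is possible.
By (a) and (b) the chosen points are distinct.

Write $x\prec y$ if $\supp x\subsetneq\supp y$, or if $x$ was chosen before $y$ at the same stage.
By Theorem~\ref{th3}, any two chosen points in a common rational space are comparable.

Suppose that $x\prec y\prec z$ are collinear points of some rational space, and that $z=s(V',n)$.
Each of the three is a rational affine combination of the other two.
Hence $\supp z\subseteq\supp y$, and $y$ and $z$ were chosen at the same stage.
As they are linked, (c) shows that $y\in V'$, and then $x\in V'$ also.
This contradicts (b).
So (ii) holds for the points chosen up to any moment of the construction.

Now let $V$ have support $F$, and consider the points of $V$ chosen at stages $G\subsetneq F$.
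By Theorem~\ref{th3} their supports form a chain, so they all lie in $K_G^3$ for a single proper subset $G$.
They are therefore collinear, and there are at most two of them.
This shows that $Y$ is finite, so the construction can be carried through.
It also establishes (i).
Statement (iii) holds because $Y$ is precisely the set of predecessors of $s(V,n)$ in $S\cap V$.

For (iv), let $w\prec x\prec y\prec z$ be points of $S\cap V$, where $V$ has support $F$, and let $z=s(V',n)$.
We must show that $V'=V$.
By the last paragraph both $y$ and $z$ have support $F$.
Let $P$ be the set that was used in choosing $z$, so that $y\in P\cap V$.

We claim that $P\cap V$ contains a second point $o$.
If $x$ has support $F$ we take $o=x$.
Otherwise $G=\supp x$ is a proper subset of $F$, and $w,x$ are two points of $K_G^3$ linked to $y$.
In this case we take the corresponding foot of $y$, namely
$$
o=w+\frac{(y-w)\cdot(x-w)}{(x-w)\cdot(x-w)}\,(x-w)~.
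$$
This lies in $V$ because the coefficient is rational, and it differs from $y$ by (ii).

Both $o$ and $y$ are linked to $z$, so by (c) they lie in $V'$.
By (b) the points $o,y,z$ are not collinear.
Since all three lie in $V\cap V'$, (D) gives $V'=V$.~~~$\bsq$

\section{The existence of near-Steinhaus sets}

\begin{theorem}\label{th5}
There are disjoint sets $S_1,S_2,\ldots\subseteq\RR^3$ that satisfy {\rm (\ref{Eq1})} for every copy $\Lambda$ of $\ZZ^3$ and every finite set $J$ of positive integers.
In particular,
\begin{itemize}
\item[(i)] each copy of $\ZZ^3$ meets all but at most five of the $S_j$ in exactly one point, and
\item[(ii)] for every $k\ge1$ there is a subset of $\RR^3$ that meets each copy of $\ZZ^3$ in at least $k$ and at most $k+5$ points.
\end{itemize}
\end{theorem}

\paragraph{Proof.}
Take $t_n$ and $\chi$ from Theorem~\ref{th2}.
For each rational space $V$ fix an isometry with $\QQ^3$, and use it to regard $V$ as a subset of $A$.
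Given $n$ and a finite set $Y\subseteq V$, let ${\cal C}(n,Y)$ consist of the cells that contain either three noncollinear points of $Y$, or terms $t_i$ for three different indices $i\le n$.
By Theorem~\ref{th2} this collection is finite.
Define
$$
U(V,n,Y)=\{r\in V ~:~ \mbox{for all $C\in{\cal C}(n,Y)$,}~~ r\in C \iff t_n\in C\}~.
$$
Cells are open and closed, so this is the set of rational points in an open neighborhood of $t_n$.
It therefore cannot be covered by finitely many planes.
Let $s(V,n)$ and $S$ be given by Theorem~\ref{th4}, and put
$$
S_j=\{s(V,n) ~:~ V \mbox{ a rational space},~ \chi(n)=j\}~.
$$
These sets are disjoint, since the points $s(V,n)$ are distinct.

Let $\Lambda$ be a copy of $\ZZ^3$.
It lies in a rational space $V$, and then $\Lambda=V\cap C$ for some cell $C$.
For each $j$ let $n_j$ be the unique index of color $j$ with $t_{n_j}\in C$.

If $n_j$ is not one of the two smallest of these indices, then $C\in{\cal C}(n_j,Y)$ whatever $Y$ may be.
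So $s(V,n_j)\in C$, and $S_j$ meets $\Lambda$.
Hence at most two of the sets miss $\Lambda$, which gives the lower bound in (\ref{Eq1}).

Now let $z$ be any point of $S\cap\Lambda$ other than the first three.
By Theorem~\ref{th4}(iv), $z=s(V,n)$ for some $n$.
The set $Y$ of its predecessors in $S\cap V$ includes three points of $C$, and these are not collinear by Theorem~\ref{th4}(ii).
So $C\in{\cal C}(n,Y)$.
Since $z\in C$, Theorem~\ref{th4}(iii) gives $t_n\in C$, that is, $n=n_j$ with $j=\chi(n)$.
Thus, once the first three points of $S\cap\Lambda$ are discarded, each $S_j$ has at most one point in $\Lambda$.
This gives the upper bound in (\ref{Eq1}).

It also shows that at most three of the $S_j$ meet $\Lambda$ more than once, and (i) follows.
For (ii) we take $S_1\cup\cdots\cup S_{k+2}$.~~~$\bsq$

\paragraph{Remarks.}
The proof uses the axiom of choice, but no hypothesis on the size of the continuum.

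Theorem~\ref{th1} is exact, and error first enters when its points are replaced by rational ones.
Any solution of the exact problem must deal with this step.
For if $S$ were a Steinhaus set in $\RR^3$, then by (A) and (C) the set $S\cap\ZZ[1/p]^3$ would meet every $p$-cell exactly once.
Can the set $T_p$ of Theorem~\ref{th1} be chosen inside $\QQ^3$?
A negative answer for a single odd prime would show that $\RR^3$ contains no Steinhaus set.

\end{document}
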